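\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fu}{\mathbf{u}}
\newcommand{\fv}{\mathbf{v}}
\newcommand{\fw}{\mathbf{w}}
\newcommand{\fwb}{\overline{\mathbf{w}}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\ftb}{\overline{\mathbf{t}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fg}{\mathbf{g}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

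\title[The dimensions of superintegral packings]{The dimensions of superintegral\\ crystallographic sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spheres $\SSS^{15}$ and $\SSS^{16}$ have no integral crystallographic packings. These are the two dimensions left open by Bogachev, Kolpakov and Kontorovich, and it follows that a superintegral crystallographic packing of $\SSS^n$ exists if and only if $2\leqslant n\leqslant 14$ or $n=17,18$. The proof combines the local theory of Lorentzian quadratic forms with a counting argument at the cusps of a Coxeter polyhedron. It requires no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sphere packings}
Fix $n\geqslant 2$, and view $\SSS^n=\R^n\cup\{\infty\}$ as the boundary of the hyperbolic space $\HH^{n+1}$. A round sphere in $\SSS^n$ bounds a hyperplane, and so defines a reflection of $\HH^{n+1}$. The following notions are due to Kontorovich and Nakamura \cite{KN}.

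\begin{definition}
A \emph{packing} of $\SSS^n$ is an infinite family of round balls with disjoint interiors and dense union. It is \emph{crystallographic} if its spheres accumulate precisely on the limit set of a discrete group $\Gamma$ generated by finitely many reflections. Such a $\Gamma$ is called a \emph{symmetry group}. Together with the reflections in the spheres of the packing, it generates the \emph{supergroup} $\tG$.
\end{definition}

\begin{definition}
The \emph{bend} of a sphere is the reciprocal of its signed radius. A packing is \emph{integral} if all its bends are integers in some Euclidean coordinates. It is \emph{superintegral} if this holds for its whole orbit under the group generated by the reflections in its spheres.
\end{definition}

\subsection{Outline and main theorems}
We determine the dimensions in which superintegral crystallographic packings occur. The methods of \cite{KN} give examples for $n\leqslant 13$ and $n=17$. Bogachev, Kolpakov and Kontorovich \cite{BKK} added $n=14$ and $n=18$, and deduced from a theorem of Esselmann \cite{Ess} that there are none for $n\geqslant 19$. They asked what happens for $n=15$ and $16$, and suggested that the answer may be negative. We prove this for all integral packings.

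\begin{maintheorem}\label{thm:A}
There is no integral crystallographic packing of $\SSS^{15}$ or of $\SSS^{16}$.
\end{maintheorem}

Together with the results just quoted, this completes the list of dimensions.

\begin{maintheorem}\label{thm:B}
A superintegral crystallographic packing of $\SSS^n$ exists if and only if $2\leqslant n\leqslant 14$ or $n\in\{17,18\}$.
\end{maintheorem}

Call a facet of a Coxeter polyhedron \emph{isolated} if it is orthogonal to every other facet that it meets. Every crystallographic packing comes from a polyhedron with such a facet, and the geometric core of Theorem~\ref{thm:A} is the following.

\begin{maintheorem}\label{thm:C}
No non-compact arithmetic Coxeter polyhedron of finite volume in $\HH^{16}$ or $\HH^{17}$ has an isolated facet.
\end{maintheorem}

It was asked in \cite{KN} whether a given arithmetic reflection group is commensurable to the supergroup of a superintegral packing. In $\HH^{16}$ and $\HH^{17}$ the answer is thus negative for every group.

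The proofs rest on three propositions. Below, a \emph{lattice} is a free $\Z$-module with a quadratic form, and $U$ is the even unimodular lattice of signature $(1,1)$.

\begin{proposition}\label{prop:list}
Let $W$ be a reflection group of finite covolume preserving a lattice of signature $(r-1,1)$, where $16\leqslant r\leqslant 18$. Then, after rescaling the form, $W$ preserves one of the following lattices:
\[
\begin{array}{ll}
r=16: & U\oplus D_{14},\quad U\oplus D_8\oplus D_6,\quad U\oplus D_4^2\oplus D_6,\\
 & U(2)\oplus D_4^2\oplus D_6,\quad U\oplus D_{12}\oplus A_2;\\[2pt]
r=17: & U\oplus E_8\oplus E_7,\quad U\oplus D_{15};\\[2pt]
r=18: & U\oplus E_8^2,\quad U\oplus D_{16},\quad U\oplus D_8^2,\quad U(2)\oplus D_8^2.
\end{array}
\]
\end{proposition}

Kirschmer and Scharlau \cite{KS} have computed tables of reflective lattices, which in these ranks are stated to be complete provided that no prime above $19$ divides the determinant. Our proof is unconditional and does not use the tables. As in the work of Vinberg \cite{Vin}, Scharlau--Walhorn \cite{SW} and Esselmann \cite{Ess}, a lattice is excluded by exhibiting a cusp with too few mirrors.

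A list of this kind leaves two difficulties. The first is that the supergroup of an integral packing need not be arithmetic \cite{KN,BKK}. We show that in our dimensions it has to be.

\begin{proposition}\label{prop:arith}
The supergroup of an integral crystallographic packing of $\SSS^{15}$ or $\SSS^{16}$ preserves a lattice.
\end{proposition}

The second difficulty, pointed out in \cite{BKK}, is that a packing might come from a reflection subgroup of finite index in a group from the list. Allcock \cite{All} showed that there are infinitely many such subgroups in both $\HH^{16}$ and $\HH^{17}$. The next statement controls all of them for the four lattices that matter.

\begin{proposition}\label{prop:rigid}
Let $L$ be one of $U\oplus E_8\oplus E_7$, $U\oplus D_{15}$, $U\oplus E_8^2$, $U\oplus D_{16}$. Every reflection subgroup of finite index in $\OO(L)$ that preserves the future cone contains the reflections in all vectors of norm $2$.
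\end{proposition}

The question in \cite{BKK} also covers packings that are not integral. We do not settle that case; see \S\ref{sec:remark}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the facts on packings, lattices and cusps that we need. The three propositions are proved in \S\S\ref{sec:list}--\ref{sec:rigid}, and the theorems in \S\ref{sec:theorems}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Packings and Coxeter polyhedra}
We use two known results.

\begin{theorem}[Structure Theorem \cite{KN}]\label{thm:structure}
Every crystallographic packing of $\SSS^n$ arises from a finite volume Coxeter polyhedron $P\subset\HH^{n+1}$ and a non-empty set $\mathscr C$ of pairwise disjoint isolated facets of $P$. The reflections in the facets outside $\mathscr C$ generate a symmetry group $\Gamma$, the packing is the $\Gamma$-orbit of the spheres given by $\mathscr C$, and $\tG$ is the reflection group of $P$.
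\end{theorem}

\begin{theorem}[Subarithmeticity Theorem \cite{KK}]\label{thm:subarith}
If the orbit of a sphere under a Zariski dense group $\Gamma<\mathrm{Isom}(\HH^{n+1})$ has integer bends, then $\Gamma$ preserves a lattice of signature $(n+1,1)$ with a rational quadratic form.
\end{theorem}

A symmetry group is Zariski dense, because its limit set lies in no proper subsphere. Also, an isolated facet $F$ is a finite volume Coxeter polyhedron in its own hyperplane $H$. Its reflection group $\Gamma_F$ is generated by the reflections in the facets adjacent to $F$, and the $\Gamma_F$-translates of $F$ tile $H$. Hence any other mirror of $\tG$ that meets $H$ is orthogonal to it.

\subsection{Lattices and discriminant forms}
Lattices are even unless we say otherwise, and $L_p=L\otimes\Z_p$. Let $L$ have rank $r$. Its discriminant form is the group $\Delta=\Delta(L)=L^*/L$ with the norm $x^2\bmod 2$. Let $\Delta_p$ be its $p$-part, let $l_p$ be the least number of generators of $\Delta_p$, and put $a_p=r-l_p$. Then $L_p=A\oplus B$, where $A$ is unimodular of rank $a_p$. The number $a_2$ is even. The signature of a discriminant form is defined modulo $8$, and that of $\Delta(L)$ is $r-2$ if $L$ is Lorentzian.

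We use the following facts. The first two are in \cite[\S\S1.9, 1.13, 1.14]{Nik79}. The third is a case of Witt's theorem over local rings \cite[\S4]{Kne}.
\begin{itemize}
\item[(F1)] A Lorentzian lattice with $a_p\geqslant 3$ for all $p$ is determined by $r$ and $\Delta$. It has a summand $U$, and $\OO(L)\to\OO(\Delta)$ is onto.
\item[(F2)] A genus is determined by its signature and discriminant form. There are at most two $\Z_p$-lattices with a given rank and discriminant form, and the determinant distinguishes them. If one exists, then both do, provided that $a_p>0$, or that $p=2$ and the form has a summand of order $2$.
\item[(F3)] The vectors $\alpha\in L_p$ with $\alpha^2=2$ and $(\alpha,L_p)=\Z_p$ form a single $\OO(L_p)$-orbit.
\end{itemize}

Orthogonal sums of discriminant forms are written as products, and a form \emph{contains} another if it has it as a summand. Put
\begin{gather*}
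\fw=\Delta(A_1),\qquad \fwb=\Delta(E_7),\qquad \ft=\Delta(A_2),\qquad \ftb=\Delta(E_6),\\
\fu=\Delta(U(2)),\qquad \fv=\Delta(D_4),\qquad \ff_j=\Delta(D_j)\quad(j\text{ odd}).
\end{gather*}
The forms $\fw,\fwb,\ft,\ftb,\ff_j$ are cyclic, with generators of norms $\frac12,\frac32,\frac23,\frac43,\frac j4$. Let $\fg$ be the form of order $5$ with a generator of norm $\frac25$; its signature is $0$. There are standard relations
\begin{gather*}
\fv^2\cong\fu^2,\qquad \fw\fv\cong\fwb^3,\qquad \fwb\fu\cong\fwb^2\fw,\qquad \fw^2\fv\cong\fwb^2\fu,\\
\ff_j\fv\cong\ff_{j+4}\fu,\qquad \fw\ff_j\cong\fwb\ff_{j+2}.
\end{gather*}
We realise $D_k$ in an orthonormal basis $\eps_1,\dots,\eps_k$. The $i$th fundamental weight of $A_k$ is $\omega_i$, of norm $i(k+1-i)/(k+1)$. We write $\omega_E$ for a vector of norm $\frac43$ in $E_6^*$.

If the reflection in a primitive vector $\alpha\in L$ of norm $2d>0$ preserves $L$, we call $\gamma=\alpha/d$ a \emph{root of order $d$}. Thus $\gamma\in L^*$, $\gamma^2=2/d$, and $\gamma$ has order $d$ in $\Delta$. A Lorentzian lattice is \emph{reflective} if its reflections generate a group of finite covolume.

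In a positive definite lattice, a reflection preserves the span of the vectors of norm $2$. It also preserves the span of each of their irreducible components of rank at least $2$. So a root either lies in such a span or is orthogonal to it.

\subsection{Reduced lattices}\label{sec:reduced}
The following is a variant of Watson's classical reduction. Put
\[
\Delta(p)=\{x\in\Delta \mid px=0,\ px^2\in2\Z\},\qquad s_p=\dim_{\mathbb F_p}\Delta(p).
\]
Let $I(p)$ be the group of elements of norm $0$ in the radical of $\Delta(p)$. There are two canonical operations on $L$. One adjoins $I(p)$. The other adjoins $\Delta(p)$ and then multiplies the form by $p$, which multiplies the determinant by $p^{r-2s_p}$. Both give even lattices invariant under $\OO(L)$. By applying them as long as $|\det L|$ drops, we reach a lattice with $I(p)=0$ and $s_p\leqslant r/2$ for all $p$. We call such a lattice \emph{reduced}.

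Let $L$ be reduced. For odd $p$ the group $\Delta_p$ is elementary. The norm is additive on the radical of $\Delta(2)$, so this radical has at most one non-zero element, of norm $1$. An element $x$ of order $8$ would give $4x\in I(2)$, and an element $x$ of order $4$ has $2x$ in the radical. It follows that $\Delta_2$ is the sum of copies of $\fu$ and $\fv$ and of one of
\[
0,\quad \fw,\quad \fwb,\quad \ff_j,\quad \fw^2,\quad \fwb^2,\quad \fw\ff_j .
\]
Comparing norms, we see that every root has square-free order. Since $l_2\leqslant s_2+1$, we have
\begin{equation}\label{eq:room}
a_p\geqslant 8\quad\text{for all $p$, if } r\geqslant 16 .
\end{equation}
By the relations above, $\Delta_2=Z\fu^b$ for some $b\geqslant0$, where $Z$ is as follows in the signatures that we need:
\begin{equation}\label{eq:two}
\begin{array}{c|c|c|c|c|c}
\text{signature} & 4&5&6&7&0\\ \hline
Z & \fv,\ \fw\ff_3 & \fw\fv,\ \ff_5 & \fwb^2,\ \fw\ff_5 & \fwb,\ \ff_7 & 0,\ \fw\ff_7
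\end{array}
\end{equation}

\begin{lemma}\label{lem:local}
Let $T$ be a $\Z_p$-lattice of rank $k$, and let $l$ be the least number of generators of $\Delta(T)$.
\begin{itemize}
\item[(1)] If $\Delta_p$ contains $\Delta(T)$ and $k-l<a_p$, then $T$ is a summand of $L_p$. For $p=2$, equality is allowed if the complement of $\Delta(T)$ contains $\fw$ or $\fwb$.
\item[(2)] If $k+l<a_p$, then $T$ embeds primitively in the unimodular part $A$ of $L_p$. For $p=2$ and a suitable choice of $A$, equality is allowed if $\Delta(T)$ or $\Delta_2$ contains $\fw$ or $\fwb$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), add to $T$ a lattice of rank $r-k$ with the complementary form. In (2), glue $T$ to a lattice of rank $a_p-k$ with the form $-\Delta(T)$, and then add $B$. In each case (F2) lets us choose one of the pieces so that the result has the determinant of $L_p$.
\end{proof}

\subsection{Cusps}
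Let $W<\OO(L)$ be a reflection group of finite covolume, and let $c\in L$ be primitive and isotropic. Then $c$ is a cusp of $W$, and its stabiliser is a cocompact Euclidean reflection group. In particular, the roots of $W$ orthogonal to $c$ span $c^\perp$ over $\Q$, and the definite lattice $c^\perp/\Z c$ has a root system of full rank. This is \emph{Vinberg's lemma} \cite{Vin}. We shall often apply it while prescribing only a small part of $c^\perp$.

\begin{lemma}\label{lem:cusp}
Let $L$ be reduced and reflective, with $r\geqslant16$. Let $X$ be a positive definite lattice with embeddings $X_p\to L_p$ for all $p$. Then there is an embedding $X\subset L$ that is equivalent under $\OO(L_p)$ to each given one.

Suppose that $X^\perp$ is isotropic, as it is when $\operatorname{rank}X\leqslant r-5$. Let $0\neq x\in X\otimes\Q$, and let $Q$ be a finite set of primes $q$ for which $X^\perp\otimes\Z_q$ contains $U$. Then $L$ has a root $\gamma$, of some order $d$, whose projection $\xi$ to $X\otimes\Q$ satisfies
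\[
(\xi,x)\neq0,\qquad \xi^2\leqslant 2/d .
\]
Moreover, if $\xi^2=2/d$, then $\xi\in L_q^*$ and $d\xi\in L_q$ for all $q\in Q$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, $X$ embeds in $L\otimes\Q$. By Witt's theorem, this embedding is obtained from the local ones by isometries $g_p$, almost all of which preserve $L_p$. The lattice with localisations $g_pL_p$ is isometric to $L$ by (F1). This proves the first statement.

By weak approximation, there is an isotropic $c\in X^\perp\otimes\Q$ that is close to an isotropic basis vector of $U$ at each $q\in Q$. Vinberg's lemma gives a root $\gamma\perp c$ with $(\gamma,x)\ne0$. The form on $c^\perp$ is positive semidefinite, so $\xi^2\leqslant\gamma^2$, and equality means that $\gamma-\xi=\lambda c$. Pairing with the other basis vector of $U$ shows that $\lambda\in\Z_q$, so that $\gamma-\xi\in L_q$.
\end{proof}

\section{Proofs}

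\subsection{Proof of Proposition~\ref{prop:list}}\label{sec:list}
By \S\ref{sec:reduced}, we may assume that $W$ preserves a reduced lattice $L$. By (F1), we have to show that $\Delta$ is one of
\begin{equation}\label{eq:list}
\fwb^2\fu^b,\ \fv\ft\quad(r=16),\qquad \fwb,\ \ff_7\quad(r=17),\qquad \fu^b\quad(r=18),
\end{equation}
with $b\leqslant3$. Steps 1--4 reduce the odd part of $\Delta$ to $0$, $\ft$ or $\fg$, and Steps 5 and 6 treat the remaining cases. When we apply Lemma~\ref{lem:cusp}, the embedding at a prime that is not mentioned comes from Lemma~\ref{lem:local}(1).

\medskip
\noindent\emph{Step 1. Elements of norm $4/N$.}
Let $N\geqslant3$ be odd and square-free. Suppose that $\Delta$ has an element of order $N$ and norm $4/N$. Put $i=5$ if $N=3$, and $i=3$ otherwise. Choose $\mu\in\Delta_2$ with $2\mu=0$, and $j\geqslant 0$ with $(N+i+2j)/4\equiv\mu^2\pmod 2$, as follows.
\begin{itemize}
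\item If $\Delta_2$ contains $\fu$, take $\mu\neq0$ and $j\leqslant1$, with $j=0$ if $N=3$.
\item If $\Delta_2\neq0$ does not contain $\fu$, then $a_2\geqslant14$. Take $\mu\ne0$ and $j\leqslant3$. If $N=3$, we can take $j\leqslant2$ unless $\Delta_2=\fwb$.
\item If $\Delta_2=0$, take $j\leqslant3$ for $N\geqslant7$, and $j=4$ for $N=3,5$.
\end{itemize}
Let $y,\eps_1,\dots,\eps_i,\alpha_1,\dots,\alpha_j$ be orthogonal, with $y^2=N$, $\eps_s^2=1$ and $\alpha_s^2=2$. Put
\[
z=\tfrac12\Big(y+\sum\eps_s+\sum\alpha_s\Big),\qquad S=\Z z+D_i+\sum\Z\alpha_s .
\]
Let $X=S$ if $\mu=0$. Otherwise let $X$ consist of the vectors of $S$ in which $z$ has an even coefficient. In both cases $y\pm\eps_s\in X$.

For odd $p$, the form $\Delta(X_p)$ is generated by $2y/N$. So $X_p$ is a summand of $L_p$, provided that
\begin{equation}\label{eq:odd}
i+j<a_p\quad\text{for }p\mid N,\qquad 1+i+j<a_p\quad\text{for }p\nmid N .
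\end{equation}

For $p=2$, lift $\mu$ to $\tilde\mu\in B^*$. Let $T$ be obtained from $S\otimes\Z_2$ by replacing the basis vector $z$ with a vector $z'$ of norm $z^2-\tilde\mu^2\in2\Z_2$, keeping all other products. The span of $z'$ and $D_i$ has odd determinant $4z'^2-i$. Its complement in $T$ has Gram matrix congruent to $2I_j$ modulo $4$. Since $3+i+2j\leqslant a_2$, Lemma~\ref{lem:local}(2) embeds $T\oplus U$ primitively in $A$, except possibly when
\begin{equation}\label{eq:exc}
N=3,\qquad r=16,\qquad \Delta_2\in\{\fu^4,\ \fv\fu^3\}.
\end{equation}
Sending $z$ to $z'+\tilde\mu$ gives a primitive embedding $X_2\subset L_2$ with $z\in L_2^*$. Moreover $y\notin L_2^*$, because $\sum\eps_s\notin D_i$.

We claim that these embeddings lead to a contradiction. Apply Lemma~\ref{lem:cusp} with $x=y$ and $Q=\{2\}$, and put $t=(\gamma,2y)\ne0$. Then $N\mid dt$, since $2y/N\in L^*$. Also $(\gamma,\eps_s)\equiv t/2\pmod 1$.

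Let $t$ be odd. Then $\xi^2\geqslant t^2/(4N)+i/4>2/3$, so $d\leqslant2$ and $N\mid t$. Hence $\xi^2\geqslant(N+i)/4\geqslant2$. This forces $d=1$, $N\in\{3,5\}$ and $\xi=\frac12(\pm y+\sum\pm\eps_s)$, and then $\xi\in X_2$. But $X_2$ has no such vector, since $\mu\neq0$ or $j>0$.

Let $t=2t'$. Then $dt'^2\leqslant2N$ and $N\mid dt'$, so $t'=\pm1$ and $d\in\{N,2N\}$. If $d=2N$, equality holds and $\xi=\pm y/N\in L_2^*$, which is false. If $d=N$, then $\gamma\in L_2$, so $(\gamma,z)\in\Z_2$. Thus $\gamma$ has a non-zero product with some $\eps_s$ or $\alpha_s$, and $\xi^2\geqslant1/N+1/2>2/N$. This proves the claim.

For $N\geqslant7$, condition \eqref{eq:odd} follows from \eqref{eq:room}. So there is no element of order $N$ and norm $4/N$ in that case. We return to $N=3,5$ in Step 4.

\medskip
\noindent\emph{Step 2. Elements of norm $6/N$.}
Let $N\in\{7,10,11\}$, let $p$ be the odd prime dividing $N$, and suppose that $\Delta_p$ is cyclic. We show that $\Delta$ has no element of order $N$ and norm $6/N$.

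Suppose it has one. For $N=7,10,11$, let $(R,\omega)$ be $(E_6,\omega_E)$, $(A_2^2,(\omega_1,\omega_1))$ and $(A_2,\omega_1)$, respectively. Take $x\perp R$ with $x^2=6/N$, and put
\[
z=\omega+\tfrac N3x,\qquad X=R+\Z Nx+\Z z .
\]
These lattices are even, of ranks $7,5,3$ and determinants $14,60,22$. Embed $X_p$ as a summand. At $2$ for odd $N$, and at $3$ for $N=10$, use Lemma~\ref{lem:local}(2). At $2$ for $N=10$, choose $\tilde\mu\in B^*$ of odd norm with $2\tilde\mu\in B$. Then embed $A_2^2\oplus U$ in $A$, and send $x$ to the sum of $\tilde\mu$ and a vector of $U$. In all cases $x\in L^*$.

Apply Lemma~\ref{lem:cusp}, and put $t=(\gamma,Nx)\neq0$. Then $N\mid dt$, and $\xi^2=t^2/(6N)+\rho^2$, where $\rho\in R^*$ is the projection of $\gamma$.

If $3\nmid t$, then $\rho\notin R$, since $(\gamma,z)\in\Z$. Thus $\rho^2\geqslant2/3$, and $\rho^2\geqslant4/3$ if $N=7$. So $d\leqslant2$. But $d=1$ gives $\xi^2\geqslant7/3$, and $d=2$ gives $\xi^2\geqslant13/12$, both too large.

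If $t=3t'$, then $3dt'^2\leqslant4N$ and $N\mid dt'$, so $t=\pm3$ and $d=N$. Write $\gamma=\lambda x$ in $\Delta_p$. Then $6\lambda\equiv\pm3$ and $6\lambda^2\equiv2$ modulo $p$. This gives $9\equiv12\pmod p$, which is false.

\medskip
\noindent\emph{Step 3. Primes $p\geqslant7$.}
Suppose that $\Delta_p\ne0$. By Step 1 it has no element of norm $4/p$, so it is cyclic. For $p=7,11$ it then has an element of norm $6/p$, contrary to Step 2.

For $p\geqslant13$, the interval $[2,p/4)$ contains both a quadratic residue and a non-residue. Indeed, for $p=13$ take $3$ and $2$. For $p\geqslant17$ take $4$ and the least non-residue, which is $3,2,5$ for $p=17,19,23$ and is always below $\sqrt p+1$. So $\Delta_p$ has a generator of norm $2m/p$ with $2\leqslant m<p/4$.

Let $x^2=2m/p$ and $X=\Z px$. Embed $X_p$ as a summand. For the primes $q\mid2m$, which form the set $Q$, embed $X_q\oplus U$ primitively in $A$. Apply Lemma~\ref{lem:cusp} and put $t=(\gamma,px)$, so that $\xi=tx/(2m)$ and $\xi^2=t^2/(2mp)$.

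If $p\nmid d$, then $p\mid t$ and $\xi^2>2$. So $d=pd'$, and $d't^2\leqslant4m<p$. Since $\Delta_p$ is cyclic, we also have $d't^2\equiv4m\pmod p$. Hence equality holds, and $\xi\in L_q^*$ for all $q\mid2m$. This means that $2m\mid t$, whereas $0<t^2\leqslant4m<4m^2$. So $\Delta_p=0$.

\medskip
\noindent\emph{Step 4. The primes $5$ and $3$.}
The odd part of $\Delta$ now has signature $2l_3$ modulo $4$. So if $\Delta_2$ is a sum of copies of $\fu$ and $\fv$, then $l_3$ is odd for $r=16$ and even for $r=18$. In that case $a_3\geqslant9$, with equality only if $r=16$ and $l_3=7$.

It follows that \eqref{eq:odd} holds for $N=5$, and so $\Delta_5$ is $0$ or $\fg$. The form $\fg\ft$ has an element of norm $\frac85+\frac23\equiv\frac4{15}$, so $\Delta$ does not contain it.

Next we exclude $r=16$ with $\Delta_2\in\{\fu^4,\fv\fu^3\}$. The second operation of \S\ref{sec:reduced}, at $p=2$, gives another reduced reflective lattice of this kind, and multiplies the odd part of $\Delta$ by $2$. This turns a norm $\frac25$ into $\frac45$, so $\Delta_5=0$. It also interchanges $\ft$ and $\ftb$. As $l_3$ is odd, we may thus assume that $\Delta_3$ has signature $6$. Then $\Delta_3$ contains $\ftb$, and $\Delta_2=\fu^4$. Now $A$ and the lattice $T\oplus U$ of Step 1 both have determinant $-3$ up to squares of $2$-adic units. So they are isometric, and Step 1 applies in spite of \eqref{eq:exc}.

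Finally, suppose that $\Delta$ contains $\ftb$. Condition \eqref{eq:odd} holds for $N=3$ unless $r=16$, $\Delta_2=0$ and $l_3=7$. In that case $L\cong U\oplus A_2^7$. The unimodular parts of $L_3$ and $X_3$ both have rank $9$, and their determinants $-2^7$ and $2^4$ are congruent modulo $3$. So $X_3$ is still a summand of $L_3$. In all cases Step 1 gives a contradiction.

Since $\ft^2\cong\ftb^2$, the odd part of $\Delta$ is $0$, $\ft$ or $\fg$.

\medskip
\noindent\emph{Step 5. The odd part is $\ft$.}
Then $\Delta_2$ has signature $4$, $5$ or $6$. Suppose that $\Delta_2\neq\fv$. By \eqref{eq:two} it contains $\ff_3$, $\ff_5$ or $\fwb^2$, or else it is $\fv\fu$ or $\fv\fu^2$. In these four cases put $j=0,2,3,5$, respectively.

Let $y,\eps_1,\dots,\eps_j$ be orthogonal, with $y^2=3$ and $\eps_s^2=1$. Let $Y$ be the even sublattice of their span, and let $X=E_6\oplus Y$. Then $\Delta(X_2)$ is $\ff_3$, $\ff_5$, $\fwb^2$ or $\fu$. The unimodular part of $X_2$ has rank $6$, $8$, $8$ or $10$.

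The lattice $X_2$ is a summand of $L_2$. If $\Delta_2=\fv\fu^2$, then $L_2\cong X_2\oplus U(2)\oplus A_2(2)$ by comparing determinants. The other cases follow from Lemma~\ref{lem:local}(1); when $a_2=8$, the complementary form can be chosen to contain $\fw$ or $\fwb$.

At the prime $3$, put $z=\omega_E+\frac23y$, of norm $\frac83$. Then $X_3=\Z_3\cdot3z\oplus T$, where $\Delta(T)$ has order $3$. Map $\Z_3\cdot 3z$ onto $B$ and embed $T$ in $A$, so that $z\in L_3^*$.

The space $X^\perp$ is isotropic. Only $j=5$ needs a comment. Then $X^\perp$ has rank $4$ and is unimodular away from $2$ and $3$. Its determinant is $-3$ up to squares, which is not a square in $\Q_2$ or in $\Q_3$.

Apply Lemma~\ref{lem:cusp} with $x=y$. Put $\tau=(\gamma,y)\in\frac12\Z$, and let $\rho$ and $\eta$ be the projections of $\gamma$ to $E_6^*$ and $Y^*$. We have $d\in\{1,2,3\}$, since a root of order $6$ would give an element $2\gamma$ of norm $\frac43$. Also $d\eta\in Y_2$. If $d$ is odd, this gives $\tau\in\Z$ and $\eta^2\geqslant\frac43$, so $d\ne3$. Hence $(\gamma,z)\in\Z_3$, and therefore $\rho^2\geqslant\frac43$ unless $3\mid2\tau$.

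If $d=1$, then $|\tau|\leqslant2$, so $\xi^2\geqslant\frac83$, which is too large. If $d=2$, then $\tau=\pm\frac32$ and $\eta^2\geqslant(3+j)/4$. So $j=0$ and $2\eta=\pm y\notin Y_2$, again a contradiction. Therefore $\Delta=\fv\ft$.

\medskip
\noindent\emph{Step 6. The odd part is $0$ or $\fg$.}
Now $\Delta_2$ has signature $6$, $7$ or $0$. Unless it is $0$ or $\fwb$, it has an element of order $2$ and norm $1$. With $\fg$, this would give an element of norm $1+\frac85\equiv\frac6{10}$, contrary to Step 2. By \eqref{eq:two}, it remains to exclude
\begin{itemize}
\item[(a)] $\fw\ff_5\fu^b$, $\ff_7\fu^b$ and $\fw\ff_7\fu^b$ with $b\geqslant1$;
\item[(b)] $\fw\ff_5$, $\fwb\fg$, $\fg$ and $\fw\ff_7$;
\item[(c)] $\fwb\fu^b$ with $1\leqslant b\leqslant4$, and $\fu^4$.
\end{itemize}

(a) These forms contain $\ff_3$. Take $y\perp A_2^4$ with $y^2=3$, and put
\[
z=(\omega_1,\omega_1,\omega_1,\omega_1)+\tfrac23y,\qquad X=A_2^4+\Z\,2y+\Z z .
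\]
This lattice has rank $9$ and determinant $4\cdot27$, and $\Delta(X_2)=\ff_3$. By Lemma~\ref{lem:local}, $X_2$ is a summand of $L_2$, and $X_3\oplus U$ embeds primitively in $L_3$.

Apply Lemma~\ref{lem:cusp} with $x=y$ and $Q=\{3\}$. Here $d\leqslant2$ and $d\xi\in X_2$, so $(\gamma,y)=\pm2/d$. Since $(\gamma,z)\in\Z$, the vector $\xi$ has a non-zero component in some copy of $A_2^*$. Therefore
\[
\xi^2\geqslant\frac4{3d^2}+\frac23=\frac2d .
\]
So equality holds, just one of the four components is non-zero, and $\xi\in X_3$. But a vector of $X_3$ whose product with $y$ is a unit has four non-zero components.

(b) Take $R$ and $\omega$ from the table below. Let $K=R+\Z z$, where $z=\omega+y$, $y\perp R$ and $z^2=4$.
\[
\begin{array}{c|c|c|c|c|c}
r&\Delta(K)&R&\omega&y^2&\det K\\ \hline
16&\fw\ff_5&A_{13}&\omega_6&4/7&8\\
17&\fwb\fg&A_{14}&\omega_5&2/3&10\\
18&\fg&D_9\oplus E_6&\frac12(\eps_1+\dots+\eps_9)+\omega_E&5/12&5\\
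18&\fw\ff_7&A_9\oplus E_6&\omega_4+\omega_E&4/15&8
\end{array}
\]
In the first and last rows, $y/y^2$ generates a summand $\ff_7$ of $\Delta(K)$. Given this, the determinant and the signature identify $\Delta(K)$ in each row. So $L\cong U\oplus K$.

A vector of $K$ in which $z$ has coefficient $\pm1$ has norm at least $4$. Larger coefficients give norm above $2$: in the first two rows $4y^2>2$, and in the last two $4y^2+\frac43>2$ and $9y^2>2$. So all vectors of norm $2$ lie in $R$, and a root outside $R\otimes\Q$ is a multiple of $y$. But the reflection in $y$ does not preserve $K$, since $2\omega\notin R$. This contradicts Vinberg's lemma.

(c) Let $\alpha$ generate $A_1$, and put
\[
\lambda_1=\tfrac12(\eps_1+\dots+\eps_{14}+\alpha),\qquad \lambda_2=\eps_1+\dots+\eps_8,\qquad \lambda_3=\eps_5+\dots+\eps_{12}.
\]
Let $J=(D_{14}\oplus A_1)+\Z\lambda_1$, so that $\Delta(J)=\fwb$. For $b=1,2,3$, let $J^{(b)}$ consist of the vectors of $J$ with even products with $\lambda_1,\dots,\lambda_b$. Its dual is generated by $J^*$ and the $\lambda_i/2$. So $\Delta(J^{(b)})$ is elementary of order $2^{2b+1}$, and equals $\fwb\fu^b$.

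The vectors of norm $2$ in $J^{(b)}$ form the system $A_{13}$, $A_7A_5$ or $A_3^3A_1$, of rank $14-2^{b-1}$. Any other root is $\lambda/2$, where $\lambda$ has norm $4$ and lies in $\langle\lambda_1,\dots,\lambda_b\rangle+2J$. The classes of $0,\lambda_2,\lambda_3,\lambda_2+\lambda_3$ modulo $2J$ have no vectors of norm $4$; in the last three, every vector has six or eight odd coordinates. In the $2^{b-1}$ remaining classes, vectors of norm $4$ have the form $\frac12(\sum\pm\eps_s\pm\alpha)$, and each class has at most one opposite pair of them. So the roots of $J^{(b)}$ have rank at most $14$. By Vinberg's lemma, neither $U\oplus J^{(b)}$ nor $U(2)\oplus J^{(3)}$ is reflective.

Finally, $\fu^4$ belongs to the sum of $U$ and the Barnes--Wall lattice of rank $16$. The latter has no roots, since it has minimum $4$ and its dual has minimum $2$ \cite[Ch.~4]{CS}. This proves \eqref{eq:list}. \qed

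\subsection{Proof of Proposition~\ref{prop:arith}}\label{sec:arith}
Take $P$, $\mathscr C$ and $\Gamma$ as in Theorem~\ref{thm:structure}. By Theorem~\ref{thm:subarith} and \S\ref{sec:reduced}, $\Gamma$ preserves a reduced lattice $M$ of rank $17$ or $18$. Fix $F\in\mathscr C$ with normal $e$. It is enough to show that the reflection in $e$ preserves $M$.

The roots of $\Gamma_F<\Gamma$ span $e^\perp$, so we may take $e\in M$. The lattice $M\cap e^\perp$ is reflective, of rank $16$ or $17$. Its numbers $l_p$ exceed those of $M$ by at most $1$, so (F1) applies to it. Write
\[
M=U\oplus J,\qquad M\cap e^\perp=U\oplus J_0,\qquad J_0=J\cap e^\perp .
\]
The operations of \S\ref{sec:reduced} respect the second decomposition. They lead to a reduced lattice $U(N)\oplus K$, where $K$ is a lattice in $J_0\otimes\Q$ with a rescaled form. The lattice $K$ is obtained from $J_0$ by canonical local operations. By \eqref{eq:list}, $\Delta(K)$ is one of $\fwb$, $\ff_7$, $\fv\ft$, or $\fwb^2\fu^b$ with $b\leqslant 3$.

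Fix a prime $p$, and let $\OO(K_p)$ act on $J\otimes\Q_p$, fixing $e$. Let $\mathscr N$ be the largest normal subgroup of $\OO(K_p)$ that preserves $J_p$. We shall prove that $-1\in\mathscr N$. This element acts on $J_p$ as the negative of the reflection in $e$, so the proposition will follow.

\begin{lemma}\label{lem:forced}
Let $K'$ be a lattice in the genus of $K$, and identify $K'_p$ with $K_p$. Then $\mathscr N$ contains the Weyl group of each component of type $A$ of the root system of $K'$. It also contains the central involution of the Weyl group of each component of type $B_2$.
\end{lemma}

\begin{proof}
Complete an arbitrary isometry $K_p\to K'_p$ to a family of isometries $g_q\colon K_q\to K'_q$, almost all induced by one rational isometry. Let $J'$ and $J'_0$ be the lattices obtained from $J$ and $J_0$ by applying the $g_q$. By (F1), there is an isometry $U\oplus J_0\to U\oplus J_0'$ that induces the same map of discriminant forms as the $g_q$. It extends to an isometry $M\to U\oplus J'$ fixing $e$.

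Vinberg's lemma for $\Gamma_F$ now shows that the reflections of $J'$ fixing $e$ have roots spanning $J_0'\otimes\Q$. They preserve $J_0'$, and hence $K'$. A reflection subgroup of full rank in a Weyl group of type $A$ is the whole group, and in type $B_2$ it contains the central involution. So the elements in the statement preserve $J'_p=g_pJ_p$. Since $g_p$ was arbitrary, they lie in $\mathscr N$.
\end{proof}

First let $\Delta(K)=\fwb^2$. Let $K^+$ be the even sublattice of the odd unimodular lattice $D_{12}^+\oplus\Z^2$. Its root system is $D_{12}B_2$. Since $D_{12}^+$ is in the genus of $\Z^{12}$, we can identify $K^+_p$ with $(D_{14})_p$ so that $\Z^2$ becomes any chosen coordinate plane. Thus $-1$ is a product of seven conjugates of the involution given by Lemma~\ref{lem:forced}.

In each of the other cases, the genus has a lattice with a component of type $A$ formed by vectors of norm $2$:
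\[
\begin{array}{c|c|c}
\Delta(K)&K'&\text{component}\\ \hline
\fwb&(D_{14}\oplus A_1)+\Z\cdot\frac12(\eps_1+\dots+\eps_{14}+\alpha)&A_1\\
\ff_7&A_{15}+\Z\omega_8&A_{15}\\
\fv\ft&(A_{11}\oplus D_3)+\Z(\omega_6+\eps_1)&A_{11}\\
\fwb^2\fu^b,\ b=1,2,3&\{x\in K^+\mid (x,\kappa_i)\in2\Z\text{ for }i\leqslant b\}&A_{11},\ A_7,\ A_5
\end{array}
\]
Here $\kappa_1=(\frac12,\dots,\frac12;1,0)$, $\kappa_2=\eps_1+\eps_2+\eps_3+\eps_4$ and $\kappa_3=\eps_1+\eps_2+\eps_5+\eps_6$. The discriminant forms in the last row are found as in Step 6(c). By Lemma~\ref{lem:forced} and (F3), $\mathscr N$ contains the reflections in all $\beta\in K_p$ with $\beta^2=2$ and $(\beta,K_p)=\Z_p$.

For $\fwb$, the lattice in the table has $15$ mutually orthogonal such vectors. For $\fwb^2\fu^b$ with $b=1,2,3$, there are $14$ of them in $D_8\oplus D_6$, in $D_4^2\oplus D_6$ and in $N_8\oplus D_6$. Here $N_8$ is $A_1^8$ extended by half the sum of its basis. So $-1\in\mathscr N$ in these cases.

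For $\ff_7$ and $\fv\ft$, the genus contains, respectively,
\begin{gather*}
(E_7^2\oplus\Z y)+\Z(\omega,\omega,y/2),\qquad y^2=4,\\
(E_7\oplus D_6\oplus\Z y)+\Z(\omega,\eps_1,y/2),\qquad y^2=6,
\end{gather*}
where $\omega\in E_7^*$ has norm $\frac32$. In both lattices the vectors of norm $2$ span $y^\perp$, and $y$ spans a component $A_1$ of the root system. So the reflection in $y$ lies in $\mathscr N$. The Weyl groups of $E_7$ and $D_6$ contain $-1$ and lie in $\mathscr N$ too. Again $-1\in\mathscr N$. \qed

\subsection{Proof of Proposition~\ref{prop:rigid}}\label{sec:rigid}
For the four lattices, in the order listed, let $(k,R)$ be $(14,A_1)$, $(12,D_3)$, $(16,0)$, $(12,D_4)$. By (F1), $L=U\oplus K$, where $K$ is $D_k\oplus R$ extended by a vector
\[
s=\tfrac12(\eps_1+\dots+\eps_k)+\omega,\qquad \omega\in R^*,\qquad s^2=4 .
\]
Every root of $K$ lies in $D_k$ or is orthogonal to it. Let $c,c'$ be an isotropic basis of $U$ with $(c,c')=-1$. As in \cite[Ch.~27]{CS}, for $z\in K$ put
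\[
c_z=c'+z+\tfrac12z^2c,\qquad h_z=c_z-c .
\]
Then $h_z^2=2$, and the reflection in $h_z$ interchanges $c$ and $c_z$. Place $c$ at infinity, so that $c_z$ is the boundary point $z\in K\otimes\R$. For $\alpha\in K$ of norm $2$, the mirror of $\alpha+jc$ is $(x,\alpha)=j$.

Let $G$ be the subgroup of $\OO(L)$ preserving the future cone, and let $W<G$ be the given reflection group. Let $\Phi$ be the set of vectors of norm $2$ whose reflections lie in $W$. For a finite set $S$ of vectors of norm $2$, put
\[
\varphi(S)=\#\{Wg\in W\backslash G\mid gS\subset\Phi\}.
\]
This number depends only on the $G$-orbit of the root system generated by $S$. In this proof, a \emph{cusp} means a vector in the orbit $Gc$.

\medskip
\noindent\emph{Step 1. Counting cosets.}
The directions of the mirrors of $W$ through $c$ meet $D_k$ in a subsystem of full rank. Such a subsystem is a sum of systems $D_{|B|}$, where $B$ runs over the blocks of a partition of $\{1,\dots,k\}$, all of size at least $2$. If $|B|\geqslant3$, then $D_{|B|}$ is irreducible. The corresponding mirrors are then
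\[
(x-o_B,\alpha)\in m_B\Z,\qquad \alpha\in D_{|B|},\quad\alpha^2=2,
\]
for some weight $o_B$ and integer $m_B\geqslant1$. The same description applies to each conjugate $g^{-1}Wg$.

Consider the sets
\begin{align*}
S&=\{\eps_1-\eps_2,\ \eps_2-\eps_3,\ \eps_3-\eps_4\},\\
S'&=\{\eps_1-\eps_2,\ \eps_2-\eps_3,\ c-\eps_1-\eps_2\}.
\end{align*}
Together with $\eps_4-\eps_5$ and $h_0$, they form a diagram $E_6$. All subsystems $A_3$ of $E_6$ are conjugate, so $\varphi(S)=\varphi(S')$.

We compute both numbers by averaging over the Weyl group of $D_k$ and over the translations by $K$. An image of $S$ can lie in $g^{-1}\Phi$ only if its four indices fall in one block $B$. For $S'$ the same holds with three indices. In either case the translation must then satisfy three congruences modulo $m_B$. These are independent, since pairing with either triple maps $K$ onto $\Z^3$; for $S'$ this uses the vector $s$. Therefore
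\[
\varphi(S)=\sum_{Wg}\sum_{|B|\geqslant3}\frac{\binom{|B|}4}{\binom k4}\,m_B^{-3},\qquad
\varphi(S')=\sum_{Wg}\sum_{|B|\geqslant3}\frac{\binom{|B|}3}{\binom k3}\,m_B^{-3},
\]
where the inner sums run over the blocks for $g^{-1}Wg$. The ratio of corresponding terms is $(|B|-3)/(k-3)\leqslant1$. Since the totals agree, every block has size $2$ or $k$.

Thus a cusp is of one of two kinds. Either all its blocks have size $2$, and we call it \emph{split}, or it has a single block $B$, and we call $m_B$ its \emph{scale}.

\medskip
\noindent\emph{Step 2. Neighbouring cusps.}
For $z\in K$ and a root $\alpha\in D_k$, put $\alpha_z=\alpha+(\alpha,z)c$. These vectors are orthogonal to $c$ and $c_z$, and they represent the component $D_k$ at both cusps. Moreover,
\begin{equation}\label{eq:h}
h_{z+\alpha}=\alpha_z+c_z .
\end{equation}
Let $\Psi_z$ be the set of roots $\alpha\in D_k$ with $\alpha_z\in\Phi$. If $\Psi_z$ contains a system $A_2$, then $c_z$ is not split. If in addition $\Psi_z$ is not all of $D_k$, then $c_z$ has scale at least $2$. In that case \eqref{eq:h} shows that
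\begin{equation}\label{eq:notwall}
h_{z+\alpha}\notin\Phi\qquad\text{for all }\alpha\in\Psi_z .
\end{equation}

Next, the only mirror of $G$ that separates $c$ from $c_z$ is that of $h_z$. Indeed, let $\gamma$ be a root with $(\gamma,c)<0<(\gamma,c_z)$. Then
\[
2\geqslant\gamma^2\geqslant-2(\gamma,c)(\gamma,c_z)\geqslant2,
\]
and equality forces $\gamma=h_z$.

\medskip
\noindent\emph{Step 3. Every scale is $1$.}
Suppose not. Let $P$ be a chamber of $W$, and let $y$ be an interior point of $P$. Among the cusps of scale at least $2$ that are vertices of $P$, choose one whose product with $y$ has the largest absolute value. After conjugating $W$, we may assume that it is $c$. Let $m$ be its scale.

The section of $P$ at $c$ is a product $\Sigma\times\Sigma'$ of Euclidean chambers in $D_k\otimes\R$ and $R\otimes\R$. Up to the Weyl group of $D_k$,
\[
\Sigma=o+\{x_1\geqslant\dots\geqslant x_{k-1}\geqslant|x_k|,\ x_1+x_2\leqslant m\},\qquad o\in D_k^* .
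\]
Since $s\in K$, one of $o$ and $o+\eps_1$ is the projection of a point of $K$. Using the reflections in the walls of $\Sigma'$, we can move the other component $\zeta$ of this point into $\Sigma'$. Hence, for all $j\leqslant k$ of one parity, the points
\[
z_j=o+\eps_1+\dots+\eps_j+\zeta
\]
lie in $K\cap(\Sigma\times\Sigma')$.

The set $\Psi_{z_j}$ consists of the roots whose product with $\eps_1+\dots+\eps_j$ is divisible by $m$. It always contains an $A_2$. It is not all of $D_k$ if $0<j<k$, or if $j=k$ and $m\geqslant3$. For these $j$ the cusp $c_{z_j}$ has scale at least $2$. Now \eqref{eq:notwall}, with $z=z_{j-2}$ and $\alpha=\eps_{j-1}+\eps_j$, gives $h_{z_j}\notin\Phi$ for $j\geqslant3$. If $m=2$, this also holds for $j=2$: take $z=z_4$ and $\alpha=-\eps_3-\eps_4$. Whenever $h_{z_j}\notin\Phi$, no wall of $P$ cuts off $c_{z_j}$, by Step 2. Then $c_{z_j}$ is a vertex of $P$.

So we obtain two vertices $c_z$ of $P$ of scale at least $2$, by taking
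\[
z=z_3,z_{11}\ \ (j\text{ odd}),\qquad z=z_2,z_{10}\ \ (j\text{ even},\ m=2),\qquad z=z_4,z_{12}\ \ (\text{otherwise}).
\]
In each case the two points $z$ are at distance $2\sqrt2$. Let $y$ lie at height $t$ above $y_0\in K\otimes\R$. By the choice of $c$, both points satisfy
\[
\frac{|z-y_0|^2+t^2}2=\frac{(c_z,y)}{(c,y)}\leqslant1 .
\]
So both lie in an open ball of radius $\sqrt2$, which is impossible.

\medskip
\noindent\emph{Step 4. Conclusion.}
The form $\Delta(L)$ is a $2$-group with no element of norm $\frac12$. So for $j=1,2,4$, the complement of any sublattice $A_j\subset L$ has discriminant form $\Delta(L)\oplus(-\Delta(A_j))$. By (F1) these sublattices form one $G$-orbit, and $\varphi(A_j)$ is well defined. Take $A_2$ and $A_4$ inside $D_k$. By Steps 1 and 3,
\begin{equation}\label{eq:24}
\varphi(A_2)=\varphi(A_4)=\#\{Wg\mid gc\text{ has scale }1\}.
\end{equation}

Let $L$ be $U\oplus D_{15}$ or $U\oplus D_{16}$, and let $A_{15}^+=A_{15}+\Z\omega_4$, an odd unimodular lattice. Then $L\cong U\oplus K'$, where $K'$ is the even sublattice of $A_{15}^+$ or of $A_{15}^+\oplus\Z$. The root system of $K'$ has a component $A_{15}$, which has no proper subsystem of full rank. So for each coset $Wg$, the mirrors of $g^{-1}Wg$ in these directions all occur, with a common spacing $m_g\geqslant1$. Averaging over translations gives $\varphi(A_j)=\sum_{Wg}m_g^{-j}$. By \eqref{eq:24}, all $m_g$ equal $1$. Hence $\varphi(A_1)=[G:W]$, and $\Phi$ contains all vectors of norm $2$.

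Let $L$ be $U\oplus E_8\oplus E_7$ or $U\oplus E_8^2$, so that all roots have norm $2$. If $\varphi(A_2)=0$, then $P$ is right-angled. But right-angled polyhedra of finite volume have dimension at most $14$ \cite{PV}. So, after conjugating $W$, we may assume that $c$ has scale $1$.

Then every $\Psi_z$ is all of $D_k$, so every $c_z$ has scale $1$. By \eqref{eq:h}, $\Phi$ contains all the $h_z$. For $\alpha\in K$ of norm $2$, it therefore contains $h_{z+\alpha}-h_z$, which is the reflection of $h_{z+\alpha}$ in $h_z$. This gives all the roots $\alpha+jc$. Finally, the chamber of the full reflection group of $L$ has $19$ walls \cite{Vin,Nik81}; see \cite{Rou} for both diagrams. They are the $17$ walls through $c$ and the mirrors of $h_0$ and $h_s$. So $W$ is the full reflection group. \qed

\subsection{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}}\label{sec:theorems}
We begin with Theorem~\ref{thm:C}. Suppose that such a polyhedron has an isolated facet $F$. Its reflection group $W$ is arithmetic and non-cocompact, so it preserves a rational lattice \cite{Vin67}. By \S\ref{sec:list}, it preserves a lattice $L$ of rank $17$ or $18$ from \eqref{eq:list}. Let $\gamma$ be the root of $L$ normal to $F$. The lattice $L\cap\gamma^\perp$ is preserved by $\Gamma_F$, so it is reflective.

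Suppose that $L$ has rank $18$, so that $\Delta(L)=\fu^b$. If $\gamma$ has order $1$, then $L\cap\gamma^\perp$ has discriminant form $\fwb\fu^b$. If $\gamma$ has order $2$, then $2\gamma$ lies in a summand $U(2)$ or $A_2(2)$ of $L_2$, and the form is $\ff_7\fu^{b-1}$. In both cases $L\cap\gamma^\perp$ is reduced, of rank $17$, and \eqref{eq:list} gives $b\leqslant1$.

Thus, in either rank, $L$ is one of the lattices of Proposition~\ref{prop:rigid}. Its discriminant form has no element of norm $\frac12$ or $\frac14$, so $\gamma$ is primitive in $L^*$. By (F1), we can write $L=U\oplus K$ with $\gamma\in K^*$. Choose $z\in K$ with $(z,\gamma)=1$, and add to $z$ a vector of $U$ to obtain a vector $h$ of norm $2$. The reflection in $h$ lies in $W$ by Proposition~\ref{prop:rigid}. Since $(h,\gamma)=1$ and $\gamma^2\in\{1,2\}$, its mirror crosses the hyperplane of $F$ at an angle $\pi/4$ or $\pi/3$. This is impossible for an isolated facet, and Theorem~\ref{thm:C} is proved.

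An integral crystallographic packing of $\SSS^{15}$ or $\SSS^{16}$ would come from a polyhedron with an isolated facet, by Theorem~\ref{thm:structure}. By Proposition~\ref{prop:arith}, its reflection group preserves a lattice. That lattice is isotropic, since its rank exceeds $4$. So the polyhedron is arithmetic and non-compact, contrary to Theorem~\ref{thm:C}. This proves Theorem~\ref{thm:A}.

Theorem~\ref{thm:B} follows, since by \cite{BKK} superintegral crystallographic packings exist for $2\leqslant n\leqslant14$ and $n=17,18$, and do not exist for $n\geqslant19$. \qed

\subsection{A remark on non-integral packings}\label{sec:remark}
Integrality entered only through Theorem~\ref{thm:subarith}. So we have excluded every crystallographic packing of $\SSS^{15}$ or $\SSS^{16}$ whose symmetry group preserves a rational lattice. Whether these spheres have any crystallographic packing at all remains open. Our arguments do not apply to that question, since each of them needs an invariant lattice. By Theorem~\ref{thm:C}, an example would require a Coxeter polyhedron in $\HH^{16}$ or $\HH^{17}$ that is compact or non-arithmetic.

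\end{document}
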